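\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsfonts,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sq}{\operatorname{Sq}}

\begin{document}
\title{Branched Coverings of Spheres and Normal Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that not every closed oriented manifold is a covering of the sphere
branched over a self-transverse immersed submanifold. The Dold manifold
$P(17,4)$, of dimension $25$, is a counterexample, and there are simply
connected counterexamples in a set of dimensions of density one. We also show
that normal crossings can always be achieved in the source: every closed
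oriented smooth manifold has a branched covering map to the sphere which is
locally of the form $(z_1^{e_1},\dots,z_k^{e_k},u)$.
\end{abstract}

\section{Introduction}

Alexander [Al] proved that every closed oriented triangulated $n$-manifold $M$
is a branched covering of $S^n$. His branch set is the codimension two skeleton
of a simplex, and it is an old problem how far its singularities can be removed.

For $n=3$ the branch set can be made a link, by the theorem of Hilden, Hirsch
and Montesinos [Hil], [Hir], [Mo]. For $n=4$ Piergallini [P] made it a
self-transverse immersed surface, and Iori and Piergallini [IP] removed the
double points. In higher dimensions an embedded branch set is too much to ask.
Berstein and Edmonds [BE] found obstructions, which exclude for instance the
quaternionic projective plane, and further ones are due to Brand [Br] and to
Brand and Brumfiel [BB]. These obstructions assume that the branch set does not
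cross itself. The next question is whether Piergallini's form of the theorem
survives: {\it is every closed oriented smooth $n$-manifold a covering of $S^n$
branched over a self-transverse immersed submanifold?} To our knowledge this
has been open for all $n\geq5$.

Our main result, Theorem \ref{main}, is that the answer is no. There are
counterexamples in every dimension $n$ with $2^s+9\leq n<2^{s+1}$, $s\geq4$,
and simply connected ones if moreover $n\geq 2^s+15$. No restriction is placed
on the degree, on the ramification indices or on the orientability of the branch
set. The second result, Theorem \ref{positive}, shows that the difficulty lies
entirely in the target. Every closed oriented smooth manifold admits a branched
covering map to the sphere with monomial local models. In particular the
ramification locus {\it in $M$} can always be made a self-transverse immersed
submanifold.

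Two small examples show the mechanism. Complex conjugation gives a double
covering $\C\PP^2\to S^4$ ramified along $R=\R\PP^2$. The class of $R$ is dual
to $w_2(\C\PP^2)$. The normal bundle of the branch set is the ``square'' of the
normal bundle $L$ of $R$; it has the same $w_1$ as $L$, but its $w_2$ vanishes.
Both facts hold in general along the locus of even ramification.

Next consider $(z_1,z_2)\mapsto(z_1^2,z_2^2)$. The branch $z_1=0$ is mapped
two-to-one onto a coordinate axis. If we prescribe only the local models, the
two sheets may move apart away from the origin. If the branch set is required to
have normal crossings they cannot do so, and $R$ maps to a closed manifold
immersed in the sphere. The Wu classes of that manifold vanish above the middle
dimension, and this bounds the height of $w_1(L)$. On a suitable Dold manifold
the Steenrod operations force a greater height.

Section 2 sets up coordinates near a normal crossing. The obstruction and the
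examples constitute section 3. Section 4, which is independent of section 3,
constructs the monomial maps. Section 5 lists what is left undecided.

\section{Normal crossings}

Let $X$ be a closed smooth $n$-manifold, $n\geq 3$, and let $\iota:R\to X$ be a
self-transverse immersion of a closed $(n-2)$-manifold, with normal bundle $L$.
We do not assume $R$ connected or orientable. The points of $\iota^{-1}(x)$
correspond to the {\it branches} through $x$. The points with exactly $k$
branches form a submanifold $X_k$ of codimension $2k$. Its normal bundle is
locally the sum $L_1\oplus\dots\oplus L_k$ of the normal bundles of the
branches. The set $X_{\geq k}=\bigcup_{l\geq k}X_l$ is closed.

Call a chart $(z_1,\dots,z_k,u)\in\C^k\times\R^{n-2k}$, onto a product of discs,
{\it adapted} if the branches meeting it are exactly the sets $z_i=0$. Call two
adapted charts {\it compatible} if the following holds at every point $x$ of
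their overlap. Number the $l$ branches through $x$ first, in the same order in
both charts, and write $v$, $v'$ for the remaining $n-2l$ real coordinates. Then
near $x$
\begin{equation}\label{trans}
z_i'=\alpha_i(v)z_i\quad\text{or}\quad z_i'=\alpha_i(v)\bar z_i\quad(i\leq l),
\qquad v'=v'(v),
\end{equation}
where the $\alpha_i$ are smooth functions with values in $\C^*$.

\begin{lemma}\label{atlas}
$X$ has a finite atlas of compatible adapted charts.
\begin{proof}
A vector field is Euler-like for a submanifold if it vanishes on it and induces
the Euler field on its normal bundle. Such a field is the Euler field of a
unique germ of tubular neighborhood [BLM].

We use descending induction on $k$. Suppose that finitely many compatible charts
cover $X_{\geq k+1}$, and let $O$ be their union. In any adapted chart, near a
point of $X_k$, add up the radial fields of the $k$ coordinates $z_i$ vanishing
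there. The sum is Euler-like for $X_k$ and tangent to all branches. By
(\ref{trans}), the fields coming from the chosen charts agree near $X_k\cap O$.
Both properties are preserved by convex combinations. So there is such a field
near all of $X_k$ which agrees with the given one along $X_k\cap O'$, for a
smaller neighborhood $O'$ of $X_{\geq k+1}$.

In the resulting tubular neighborhood the branches are invariant under scaling,
so they are the subbundles $\bigoplus_{j\neq i}L_j$. The old charts give
conformal structures on the $L_i$. Shrinking $O'$, we extend these over $X_k$.
Local conformal trivializations now give mutually compatible adapted charts. By
uniqueness of the tubular neighborhood, their transitions to the old charts have
the form (\ref{trans}) along $X_k\cap O'$, and hence also at nearby points.
Replace the old charts by smaller ones, with closures in $O'$, which still cover
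$X_{\geq k+1}$. The rest of $X_k$ is compact, and we cover it by finitely many
sufficiently thin new charts.
\end{proof}
\end{lemma}

If a plane bundle $L$ has transition functions $z\mapsto\alpha z$ or
$z\mapsto\alpha\bar z$, we write $L^e$ for the bundle obtained by replacing
$\alpha$ with $\alpha^e$. There is a fiberwise map $L\to L^e$, $z\mapsto z^e$.

A smooth map of $n$-manifolds is {\it monomial} if near each point of the source
it is given, in suitable coordinates on source and target, by
\begin{equation}\label{mono}
q(z_1,\dots,z_k,u)=(z_1^{e_1},\dots,z_k^{e_k},u),\qquad e_i\geq1 .
\end{equation}
At boundary points of the source we require it to be an immersion. A monomial
map of closed connected manifolds is open and finite-to-one, and it is a
covering away from its critical values. Its critical set is the image of a
self-transverse immersion of codimension two.

By a {\it normal crossing covering} we mean an open finite-to-one continuous map
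$f:M\to S^n$, from a closed topological $n$-manifold, which is a covering over
the complement of $\beta(B)$. Here $\beta:B\to S^n$ is a smooth self-transverse
immersion of a closed $(n-2)$-manifold. Note that $M$ is then orientable.

\begin{lemma}\label{smooth}
Let $f:M\to S^n$ be a normal crossing covering, and fix an atlas for $\beta$ as
in Lemma \ref{atlas}. Then $M$ has a smooth structure in which $f$ has the form
(\ref{mono}) on each component of the preimage of each chart.
\begin{proof}
The set $f^{-1}(\beta(B))$ has dimension at most $n-2$, so it is nowhere dense
and does not locally separate $M$. Hence $f$ is the unique completion of its
unbranched part [Fo]. A component over a chart with $k$ branches is therefore
determined by a subgroup $\Lambda\subset\Z^k$ of finite index. Let $e_i\Z$ be
the intersection of $\Lambda$ with the $i$-th axis, and put
$\Gamma=\Lambda/\bigoplus e_i\Z$. The component is the quotient of the model
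(\ref{mono}) by a diagonal action of $\Gamma$, in which every element other than
$1$ moves at least two of the $z_i$.

Suppose $\Gamma\neq1$, and choose an element other than $1$ which moves the least
number $l\geq2$ of coordinates. The stabilizer $\Gamma'$ of a generic point of
its fixed set acts freely on the normal sphere $S^{2l-1}$. Near the image of this
point, $M$ is the product of $\R^{n-2l}$ and the cone over $S^{2l-1}/\Gamma'$.
Its local homology in degree $n-2l+2<n$ is $\Gamma'\neq0$, which is impossible in
a manifold. So $\Gamma=1$. The transitions between the resulting charts of $M$
are smooth, since they are obtained from (\ref{trans}) by taking roots of the
$\alpha_i$.
\end{proof}
\end{lemma}

We end the section with the notation used below. Cohomology has coefficients
$\Z/2$ unless others are shown.

$MO(2)$ is the Thom space of the universal plane bundle $\gamma$. We identify its
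reduced cohomology with the ideal $(w_2)\subset\Z/2[w_1,w_2]=H^*(BO(2))$.

$\varphi:X_+\to MO(2)$ is the stable Pontryagin--Thom map of $\iota$. Thus
$\varphi^*$ commutes with Steenrod operations, and
$\varphi^*(w_2P)=\iota_*P(L)$ for every polynomial $P$ in $w_1,w_2$.

$Q_{s-1}$ is the Milnor operation of degree $2^s-1$. It is a derivation, and
$Q_{s-1}x=x^{2^s}$ for $x$ of degree one.

\section{The obstruction}

Let $f:M\to S^n$ be a normal crossing covering, smoothed as in Lemma
\ref{smooth}. The branches $z_i=0$ with {\it even} exponent $e_i$ form a
self-transverse immersion $\iota:R\to M$ of a closed manifold. Let $L$ be its
normal bundle, and put $a=w_1(L)$ and $b=w_2(L)$. The first lemma is the familiar
formula for $w_2$ (cf.\ [BE], [Br]); crossings do not affect it.

\begin{lemma}\label{w2}
$w_2(M)=\iota_*(1)=\varphi^*(w_2)$.
\begin{proof}
Represent a class in $H_2(M;\Z/2)$ by a generic map of a closed surface $F$. It
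misses the crossings, which have codimension four, and meets the critical set of
$f$ transversally in finitely many points. Away from these points, $df$
identifies the oriented bundles $TM$ and $f^*TS^n$ over $F$. Around a point with
exponent $e$ this identification winds $e-1$ times, as the derivative of $z^e$
does. Since $w_2(S^n)=0$, the value of $w_2(M)$ on $F$ is the number of points
with even exponent, modulo $2$.
\end{proof}
\end{lemma}

The next lemma is where we use that $B$ is a closed manifold.

\begin{lemma}\label{height}
If $n<2^{s+1}$, then $a^{2^s-1}=0$ in $H^*(R)$.
\begin{proof}
Sending a branch to its image defines a continuous map $g:R\to B$. If $\nu$ is
the normal bundle of $\beta$, then $g^*\nu\cong L^e$ on a component of $R$ with
exponent $e$. For even $e$ the representation of $O(2)$ which defines $L^e$
restricts to $1\oplus\det$ on $O(1)\times O(1)$. This subgroup detects the
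cohomology of $BO(2)$, so $w(g^*\nu)=1+a$. Since $TB\oplus\nu$ is stably trivial,
we get $g^*w(B)=(1+a)^{-1}$.

The total Wu class $v$ of $B$ satisfies $\Sq v=w(B)$. On the other hand,
$$
\Sq\sum_{i\geq0}a^{2^i-1}=\sum_{i\geq0}a^{2^i-1}(1+a)^{2^i-1}
=\frac1{1+a}\sum_{i\geq0}\bigl(a^{2^i-1}+a^{2^{i+1}-1}\bigr)=\frac1{1+a}.
$$
As $\Sq$ is invertible, $g^*v=\sum_i a^{2^i-1}$. The classes $v_j$ vanish for
$2j>\dim B=n-2$, and $j=2^s-1$ satisfies this inequality.
\end{proof}
\end{lemma}

Together the two lemmas give a condition which does not mention $R$.

\begin{prop}\label{obstruction}
Let $M$ be a normal crossing covering of $S^n$, and let $n<2^{s+1}$. Then there
is a class $y\in H^5(M)$ such that
\begin{equation}\label{y}
\Sq^1y=w_3(M)^2,\qquad Q_{s-1}\,y=0 .
\end{equation}
\begin{proof}
Put $y=\varphi^*(w_1w_2^2)$. Since $M$ is orientable, Lemma \ref{w2} gives
$$w_3(M)=\Sq^1w_2(M)=\varphi^*(w_1w_2).$$
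In the cohomology of $MO(2)$ we have
$\Sq^1(w_1w_2^2)=w_1^2w_2^2=\Sq^3(w_1w_2)$. Therefore
$\Sq^1y=\Sq^3w_3(M)=w_3(M)^2$. Finally, $Q_{s-1}$ kills squares, so by Lemma
\ref{height}
$$Q_{s-1}\,y=\varphi^*(w_1^{2^s}w_2^2)=\iota_*(a^{2^s}b)=0.$$
\end{proof}
\end{prop}

By Wu's formula, the solvability of (\ref{y}) depends only on the homotopy type
of $M$. Also, a solution on $M\times S^k$ restricts to a solution on $M$, for the
same $s$.

The Dold manifold $P(m,r)$ is the quotient of $S^m\times\C\PP^r$ by the
involution which is antipodal on the first factor and conjugates the second. It
has dimension $m+2r$. By [D],
$$
H^*(P(m,r))=\Z/2[c,d]/(c^{m+1},d^{r+1}),\qquad w(P(m,r))=(1+c)^m(1+c+d)^{r+1},
$$
where $c$ and $d$ have degrees $1$ and $2$. They are the Stiefel--Whitney classes
of a plane bundle [U], so Steenrod operations may be computed by writing
$c=t_1+t_2$ and $d=t_1t_2$ with $t_i$ of degree one. In particular
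$\Sq^1d=cd$ and $cd^2+c^3d=t_1^4t_2+t_1t_2^4$. For $s\geq 4$ it follows that
\begin{align}
Q_{s-1}(cd^2)&=c^{2^s}d^2,\label{q1}\\
Q_{s-1}(cd^2+c^3d)&=d^4\bigl(t_1^{2^s-4}+t_2^{2^s-4}\bigr)
\equiv c^{2^s-4}d^4\pmod{d^8}.\label{q2}
\end{align}
For the congruence, note that the bracket is the fourth power of a power sum, and
that $t_1^j+t_2^j\equiv c^j\pmod d$.

\begin{thm}\label{main}
Let $s\geq4$ and $2^s+9\leq n<2^{s+1}$. There is a closed connected oriented
smooth $n$-manifold which is not homotopy equivalent to any normal crossing
covering of $S^n$. One may take $P(2^s+1,4)$, multiplied by a sphere if
$n>2^s+9$. If $n=2^s+13$ or $n\geq2^s+15$, there is also a simply connected
example.
\begin{proof}
For both $P(2^s+1,4)$ and $P(2^s-3,8)$ the total Stiefel--Whitney class agrees
through degree $7$ with $(1+c)(1+c+d)(1+c^4)$. Thus in both cases
$$w_1=0,\qquad w_2=d+c^2,\qquad w_3=cd,\qquad w_5=0 .$$

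First let $P=P(2^s+1,4)$. The group $H^5(P)$ has basis $c^5,\ c^3d,\ cd^2$, and
$\Sq^1$ sends these classes to $c^6,\ 0,\ c^2d^2$. So the first equation in
(\ref{y}) forces $y=cd^2$ or $y=cd^2+c^3d$. By (\ref{q1}) and (\ref{q2}),
$Q_{s-1}y$ is then $c^{2^s}d^2$ or $c^{2^s-4}d^4$. Both are nonzero in $H^*(P)$.
Hence (\ref{y}) has no solution on $P$, nor on its product with a sphere.
Proposition \ref{obstruction} gives the first assertion.

Now let $P'=P(2^s-3,8)$, of dimension $2^s+13$. Here $w_2w_3=cd^2+c^3d$ and
$$w_2^3w_3=cd^4+c^3d^3+c^5d^2+c^7d .$$
By (\ref{q2}) and the vanishing of $w_5$, for both values of
$\epsilon\in\Z/2$ we have
\begin{equation}\label{number}
\bigl\langle w_2^3w_3\cdot Q_{s-1}(w_2w_3+\epsilon w_5),[P']\bigr\rangle
=\bigl\langle c^{2^s-3}d^8,[P']\bigr\rangle=1 .
\end{equation}
By surgery below the middle dimension ([W], Theorem 1.2), $P'$ is oriented
cobordant to a manifold $N$ whose stable tangent map $N\to BSO$ is
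$6$-connected. Then $N$ is simply connected, $H^5(N)$ has basis $w_2w_3,\ w_5$,
and $w_3^2\neq0$. Since $\Sq^1(w_2w_3)=w_3^2$ and $\Sq^1w_5=0$, the first
equation in (\ref{y}) forces $y=w_2w_3+\epsilon w_5$. The left side of
(\ref{number}) is a Stiefel--Whitney number, so it has the same value on $N$.
Thus $Q_{s-1}y\neq0$. The manifolds $N$ and $N\times S^k$, $k\geq2$, are the
required examples.
\end{proof}
\end{thm}

\section{Monomial maps}

In this section $M$ is a closed connected oriented smooth manifold of dimension
$n\geq3$. We first choose a ramification locus which accounts for the tangent
bundle of $M$. Then we construct the map away from a ball by immersion theory.
Finally we fill in the ball by adding sheets.

Let $\iota:R\to M$ be a self-transverse immersion of codimension two, and let
$e:R\to\{2,3,\dots\}$ be locally constant. Fix an atlas as in Lemma \ref{atlas}.
On each chart we have the map $q$ of (\ref{mono}), with the exponents given by
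$e$. By (\ref{trans}), the maps of two charts are related near each common point
by $q'=\theta\circ q$, for a unique germ of diffeomorphism $\theta$. The
derivatives $d\theta$ are the transition functions of a bundle $T_e$ of rank $n$
on $M$. The maps $dq$ fit together to a homomorphism $TM\to T_e$. It is an
isomorphism off $\iota(R)$, and it orients $T_e$.

Over the disc bundle of $\gamma$, the fiberwise derivative of $z\mapsto z^k$ is a
homomorphism $\gamma\to\gamma^k$ which is invertible off the zero section. It
defines a class $\eta_k\in\widetilde{KO}(MO(2))$, which restricts to
$\gamma^k-\gamma$ on $BO(2)$. For embedded $R$ the following formula goes back to
[Br] and [BB].

\begin{lemma}\label{difference}
Let $\varphi_k:M_+\to MO(2)$ be the stable Pontryagin--Thom map of the part of
$R$ on which $e=k$. Then $T_e-TM=\sum_k\varphi_k^*\eta_k$ in $KO(M)$.
\begin{proof}
The $z_i$-discs of the charts define a local diffeomorphism $\pi:W\to M$, where
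$W$ is a small open disc bundle in $L$. For $x\in M$ and $w\in\pi^{-1}(x)$, the
tangent plane to the fiber through $w$ is a coordinate plane $L_w\subset T_xM$.
The corresponding coordinate plane of $(T_e)_x$ is $L_w^e$. For fixed $x$ these
planes are independent. The map $dq$ restricts on each $L_w$ to the derivative of
the power map, and induces an isomorphism
$$T_xM\Big/\bigoplus_wL_w\longrightarrow (T_e)_x\Big/\bigoplus_wL_w^e .$$
Thus $T_e-TM$ is the direct sum, over the sheets of $\pi$, of the compactly
supported class $[L\to L^e]$ on $W$. Summation over the sheets is the
push-forward defined by the Pontryagin--Thom collapse, because the infinite loop
structure of $BO$ representing $KO$ is the one induced by Whitney sum (see [Ma],
and [KS] for the configuration space description of the collapse). This
push-forward is $\sum_k\varphi_k^*\eta_k$.
\end{proof}
\end{lemma}

To produce enough immersions we use a transfer, as Segal [S] and Becker [Be] did
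in their splitting theorems for $BU$ and $BO$.

\begin{prop}\label{formal}
One can choose $R$ and $e$, with prime values, so that $T_e$ is stably trivial.
\begin{proof}
Let $G=SO(2m+1)$ and $H=S(O(2)\times O(2m-1))$, and let $V$ be the universal
bundle on $BG$. Consider the stable map
$$\sigma:BG_+\longrightarrow BH_+\longrightarrow BO(2)_+\longrightarrow MO(2),$$
composed of the Becker--Gottlieb transfer [BG], the projection and the zero
section. We claim that
\begin{equation}\label{adams}
\sigma^*\eta_k=\psi^kV-V ,
\end{equation}
where $\psi^k$ is the Adams operation. Let $T\subset H$ be a maximal torus of
$G$. All representations of $G$ are real, so $KO(BG)\to KO(BT)$ is injective by
the completion theorem [AS]. By the double coset formula [Fe], the restriction of
a transfer to $BT$ is the sum of the restrictions to the fixed points of $T$ in
$G/H$. Here $G/H$ is the Grassmannian of planes in $\R^{2m+1}$, and the fixed
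points are the weight planes $L_1,\dots,L_m$. So both sides of (\ref{adams})
restrict to $\sum_i(L_i^k-L_i)$, which proves the claim.

The group $A=[M,BSO]\subset\widetilde{KO}(M)$ is finitely generated. The skeleta
of $M$ give it a finite filtration, preserved by the Adams operations, whose
quotients are subquotients of the groups $H^i(M;\pi_iBSO)$, $i\geq2$. For a prime
$p$, the operation $\psi^p$ acts on each $\pi_iBSO$ as multiplication by an
integer divisible by $p$. For even $i$ this integer is $p^{i/2}$ [Ad], and the
case $i=8j+1$, $j\geq1$, follows by multiplicativity. Hence $\psi^p-1$ is an
automorphism of the localization $A_{(p)}$. The subgroups $(\psi^p-1)A$ therefore
generate $A$, and we can write
$$n-TM=\sum_p(\psi^pV_p-V_p)$$
for finitely many primes $p$ and oriented bundles $V_p$ of odd rank.

Compose the classifying map of $V_p$ with $\sigma$. Every stable map
$M_+\to MO(2)$ is homotopic to the Pontryagin--Thom map of an immersion of a
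closed $(n-2)$-manifold [KS]. So we obtain immersions $R_p\to M$. Make their
disjoint union self-transverse, and put $e=p$ on $R_p$. By Lemma \ref{difference}
and (\ref{adams}), $T_e=n$ in $KO(M)$.
\end{proof}
\end{prop}

Fix these $R$ and $e$, and a closed ball $D\subset M$ disjoint from $\iota(R)$.
We will use the relative h-principle for immersions of an $n$-manifold $E$ in
$S^n$, in the following form (see [EM], Ch.\ 7). Let $C\subset K\subset E$ be
closed subpolyhedra. Suppose that either $K$ has positive codimension, or $K=E$
and every component of $E\setminus C$ contains a ray which is proper in $E$. Then
a fiberwise isomorphism $TE\to TS^n$ which is the differential of a map near $C$
can be deformed, keeping it fixed near $C$, to one which is a differential near
$K$.

\begin{lemma}\label{open}
There is an orientation preserving monomial map
$f:M\setminus\operatorname{int}D\to S^n$, with ramification given by $(R,e)$,
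such that $f|_{\partial D}$ is regularly homotopic to the restriction of an
orientation preserving embedding $D\to S^n$.
\begin{proof}
The bundle $T_e\oplus\R$ is stably trivial and its rank exceeds $\dim M$, so it
is trivial. A trivialization gives a Gauss map $M\to S^n$, covered by a fiberwise
isomorphism $\Phi:T_e\to TS^n$. We may assume that $\Phi$ preserves orientation.
Call $\Phi$ {\it holonomic} on an open set if its underlying map is locally
$h\circ q$, with $h$ a local diffeomorphism, and $\Phi=dh$. The underlying map is
then monomial.

Suppose that $\Phi$ is holonomic near $M_{\geq k+1}$, where $k\geq1$. Let $E$ be
the total space of the bundle $\bigoplus L_i^{e_i}$ over $M_k$. By (\ref{trans})
the power maps define a map $q_k$ from a neighborhood of $M_k$ to $E$. It is the
identity on $M_k$, and $T_e=q_k^*TE$. So $\Phi$ gives a fiberwise isomorphism
$TE\to TS^n$ along the zero section. Outside a compact subset of $M_k$ it is the
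differential of a uniquely determined germ of immersion. Choose a compact
submanifold $K\subset M_k$ containing this subset in its interior. Apply the
h-principle in $E$ with $C=\partial K$, and compose the resulting immersion with
$q_k$. Extending the homotopy over $M$, we make $\Phi$ holonomic near
$M_{\geq k}$.

By descending induction $\Phi$ becomes holonomic near $\iota(R)$. The complement
of $\iota(R)$ is connected. So the h-principle applies to $M$ minus the center of
$D$, with $C=\iota(R)$; all deformations take place where $T_e=TM$. After
extending the homotopy over $D$, we have $\Phi$ defined on $M$ and holonomic near
$M\setminus\operatorname{int}D$. Let $f$ be the underlying map there.

Since $D$ is contractible, $\Phi|_D$ is homotopic to the differential of an
orientation preserving embedding. The restrictions of $f$ and of this embedding
to $\partial D$ thus have homotopic differentials. By the Smale--Hirsch theorem
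they are regularly homotopic.
\end{proof}
\end{lemma}

The trace of a regular homotopy is not an immersion, because the hypersurface may
move backwards. In Eliashberg's theory of folds such motion is paid for by
singularities which reverse orientation. Here we use instead the addition of a
trivial sheet, a standard operation on branched coverings. It provides room in
which the hypersurface can retreat.

Let $\Sigma=S^{n-1}$, and orient $\Sigma\times\R$. For immersions
$j,j':\Sigma\to S^n$, write $j\prec j'$ if there is an orientation preserving
monomial map $\Sigma\times[0,1]\to S^n$, with exponents at most $2$, which equals
$j$ at $0$ and $j'$ at $1$. Such maps glue smoothly if we use the collars pulled
back from $S^n$. So $\prec$ is transitive.

\begin{lemma}\label{cylinder}
If $j$ and $j'$ are regularly homotopic, then $j\prec j'$.
\begin{proof}
Extend $j$ to an orientation preserving immersion $J:\Sigma\times\R\to S^n$. For
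a function $\phi$ on $\Sigma$ put $j_\phi(x)=J(x,\phi(x))$. If $\phi<\phi'$, the
region between the graphs shows that $j_\phi\circ h\prec j_{\phi'}\circ h'$ for
any diffeomorphisms $h,h'$ of $\Sigma$ isotopic to the identity. Cover $\Sigma$
by closed discs $D_1,\dots,D_r$, each in the interior of a larger closed disc
$D_i'$. Taking the discs small and rescaling $\R$, we may assume that $J$ embeds
each $D_i'\times[-1,1]$.

The basic move is the following. Suppose that $\varepsilon>0$, that $\phi>-1$,
and that $-1<\phi'\leq\phi+\varepsilon<1$. Suppose also that
$\phi'=\phi+\varepsilon$ outside a compact subset of $\operatorname{int}D_i'$. We
claim that $j_\phi\prec j_{\phi'}$.

Let $\Delta$ be the graph of $\phi+\varepsilon/2$ over $D_i'$. Slit
$\Sigma\times\R$ along $\Delta$, slit a new copy of $S^n$ along $J(\Delta)$, and
glue the sides crosswise. This gives a manifold $Y$ with a monomial map to $S^n$,
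ramified with exponent $2$ along $\partial\Delta$. Let $U$ be a small ball around
$\Delta$ which is embedded by $J$ and lies between the graphs of $\phi$ and
$\phi+\varepsilon$. The double covering of $S^n$ branched over the unknotted
sphere $J(\partial\Delta)$ is a standard sphere. Our operation replaces $U$ by
the complement, in this sphere, of one lift of the ball $S^n\setminus J(U)$. By
the disc theorem this complement is diffeomorphic to $U$ relative to the
boundary. Hence the region $Z\subset Y$ between the graphs of $\phi$ and
$\phi+\varepsilon$ is still diffeomorphic to $\Sigma\times[0,1]$, relative to
both ends.

Now move the upper end of $Z$ vertically from $\phi+\varepsilon$ to $\phi'$,
lifting the motion to $Y$. Only points over $\operatorname{int}D_i'$ move. Those
which reach the slit pass through its interior into the new sheet. As $J$ embeds
$D_i'\times[-1,1]$, this is an isotopy of embedded hypersurfaces in $Y$. It
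avoids $\partial\Delta$, and it avoids the part of the old sheet on and below the
graph of $\phi$. By isotopy extension it carries $Z$ to a cylinder whose ends are
mapped by $j_\phi$ and $j_{\phi'}$. This proves the claim.

Take $\varepsilon=1/(4r)$ and $\phi_0=1/4$. Apply the move for $i=1,\dots,r$,
choosing $\phi_i\geq-3/4$ with $\phi_i=-3/4$ on $D_i$. Each move raises the
function by at most $\varepsilon$, so $\phi_r\leq-1/2$ everywhere. Therefore
$j_{1/4}\prec j_{-1/4}$.

Every immersion sufficiently $C^1$-close to $j$ has the form $j_\phi\circ h$,
with $|\phi|<1/4$ and $h$ isotopic to the identity. Any two such immersions $k$
and $k'$ satisfy $k\prec j_{1/4}\prec j_{-1/4}\prec k'$. Since $j$ was arbitrary,
the lemma follows by subdividing the regular homotopy.
\end{proof}
\end{lemma}

\begin{thm}\label{positive}Every closed connected oriented smooth manifold $M$ of dimension $n\geq3$ admits
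an orientation preserving monomial map to $S^n$ in which all exponents greater
than one are prime. In particular, $M$ is a branched covering of $S^n$ whose
ramification locus in $M$ is a self-transverse immersed submanifold.
\begin{proof}
Take the map $f$ and the embedding $h:D\to S^n$ given by Lemma \ref{open}.
Identify $\Sigma$ with $\partial D$, and orient $\Sigma\times\R$ as an outward
collar. By Lemma \ref{cylinder}, $h|_{\partial D}\prec f|_{\partial D}$. The
embedding, the cylinder and $f$ glue to a monomial map on
$$D\cup(\Sigma\times[0,1])\cup(M\setminus\operatorname{int}D).$$
Both gluings are by the identity of $\Sigma$, so this manifold is diffeomorphic
to $M$.
\end{proof}
\end{thm}

\begin{remark}
The manifolds of Theorem \ref{main} thus have monomial maps to the sphere, but
for none of these maps is the set of critical values a self-transverse immersed
closed submanifold. Lemma \ref{w2} holds for every monomial map. It is Lemma
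\ref{height} which fails.
\end{remark}

\section{Remaining cases}

We do not know the least dimension of a counterexample. Theorem \ref{main} leaves
undecided the dimensions $5\leq n\leq24$ and $2^s\leq n\leq2^s+8$. The manifolds
of multiple points of $B$ have Wu classes of their own, and these may give
obstructions in some of the missing dimensions; we have not proved this. The
construction of section 4 gives no bound on the degree, and we do not know
whether the degree in Theorem \ref{positive} can be bounded in terms of $n$.

\begin{thebibliography}{BLM}
\bibitem[Ad]{Ad} J. F. Adams, {\it Vector fields on spheres}, Ann. of Math. 75 (1962).
\bibitem[Al]{Al} J. W. Alexander, {\it Note on Riemann spaces}, Bull. Amer. Math. Soc. 26 (1920).
\bibitem[AS]{AS} M. F. Atiyah, G. B. Segal, {\it Equivariant $K$-theory and completion}, J. Differential Geom. 3 (1969).
\bibitem[Be]{Be} J. C. Becker, {\it Characteristic classes and $K$-theory}, in Lecture Notes in Math. 428, Springer, 1974.
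\bibitem[BG]{BG} J. C. Becker, D. H. Gottlieb, {\it The transfer map and fiber bundles}, Topology 14 (1975).
\bibitem[BE]{BE} I. Berstein, A. L. Edmonds, {\it The degree and branch set of a branched covering}, Invent. Math. 45 (1978).
\bibitem[Br]{Br} N. Brand, {\it Necessary conditions for the existence of branched coverings}, Invent. Math. 54 (1979).
\bibitem[BB]{BB} N. Brand, G. Brumfiel, {\it Characteristic classes of branched coverings}, in Lecture Notes in Math. 788, Springer, 1980.
\bibitem[BLM]{BLM} H. Bursztyn, H. Lima, E. Meinrenken, {\it Splitting theorems for Poisson and related structures}, J. Reine Angew. Math. 754 (2019).
\bibitem[D]{D} A. Dold, {\it Erzeugende der Thomschen Algebra $\mathfrak N$}, Math. Z. 65 (1956).
\bibitem[EM]{EM} Y. Eliashberg, N. Mishachev, {\it Introduction to the h-principle}, Amer. Math. Soc., 2002.
\bibitem[Fe]{Fe} M. Feshbach, {\it The transfer and compact Lie groups}, Trans. Amer. Math. Soc. 251 (1979).
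\bibitem[Fo]{Fo} R. H. Fox, {\it Covering spaces with singularities}, in Algebraic Geometry and Topology, Princeton Univ. Press, 1957.
\bibitem[Hil]{Hil} H. M. Hilden, {\it Every closed orientable 3-manifold is a 3-fold branched covering space of $S^3$}, Bull. Amer. Math. Soc. 80 (1974).
\bibitem[Hir]{Hir} U. Hirsch, {\it \"Uber offene Abbildungen auf die 3-Sph\"are}, Math. Z. 140 (1974).
\bibitem[IP]{IP} M. Iori, R. Piergallini, {\it 4-manifolds as covers of the 4-sphere branched over non-singular surfaces}, Geom. Topol. 6 (2002).
\bibitem[KS]{KS} U. Koschorke, B. Sanderson, {\it Self-intersections and higher Hopf invariants}, Topology 17 (1978).
\bibitem[Ma]{Ma} J. P. May, {\it $E_\infty$ ring spaces and $E_\infty$ ring spectra}, Lecture Notes in Math. 577, Springer, 1977.
\bibitem[Mo]{Mo} J. M. Montesinos, {\it A representation of closed orientable 3-manifolds as 3-fold branched coverings of $S^3$}, Bull. Amer. Math. Soc. 80 (1974).
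\bibitem[P]{P} R. Piergallini, {\it Four-manifolds as 4-fold branched covers of $S^4$}, Topology 34 (1995).
\bibitem[S]{S} G. Segal, {\it The stable homotopy of complex projective space}, Quart. J. Math. 24 (1973).
\bibitem[U]{U} J. J. Ucci, {\it Immersions and embeddings of Dold manifolds}, Topology 4 (1965).
\bibitem[W]{W} C. T. C. Wall, {\it Surgery on compact manifolds}, Academic Press, 1970.
\end{thebibliography}

\end{document}
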